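\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\K}{\mathcal K}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{The long-time behavior of a differential equation with delay for traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lyapunov functional is constructed for the first order car-following equation
with delay $\tau$. On a circuit, for every delay and every bounded, continuous,
increasing velocity function, all solutions approach traveling waves of velocity
$1/(2\tau)$, uniform flow included. If the function is analytic with positive
slope, each solution converges to a single wave. For the hyperbolic tangent and
$\tau<3.89$, all nonuniform waves are elliptic, and those with more than one
cluster are unstable. In this range and at the symmetric density, the
one-cluster sn solution is stable whenever it exists, and its translates attract
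an open dense set of initial data.
\end{abstract}
\maketitle

This paper concerns the differential-difference equation
\begin{equation}
\dot x_n(t+\tau)=f\bigl(x_{n+1}(t)-x_n(t)\bigr),
\label{eqx}
\end{equation}
with a delay $\tau>0$ and an integer index $n$. It is the car-following model of
Newell and Whitham \cite{Newell,Whitham}, in which car $n$ adopts the velocity
$f$ suited to the headway that it had a time $\tau$ earlier. We put $N\ge2$ cars
on a circuit, $x_{n+N}=x_n+L$. The origin of the headway can be shifted, so $L$
is any real number. For $f=\tanh$, the case $L=0$ is the symmetric density, at
which the mean headway lies at the inflection point.

Whitham found elliptic solutions of Eq.~(\ref{eqx}) for an exponential $f$
\cite{Whitham}. For $f=\tanh$, elliptic traveling clusters were found by Hasebe,
Nakayama and Sugiyama \cite{HNS} and by Igarashi, Itoh and Nakanishi \cite{IIN}.
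These solutions come from an ansatz, and all have the velocity $1/(2\tau)$.
In the simulations of Ref.~\cite{HNS} the clusters are stable and keep this
velocity when $f$ is deformed, which led the authors to suggest that it is an
invariant. Other simulations pass near solutions with several clusters and end
at a solution with one \cite{IINOY,Nakanishi}. Nakanishi raised the problem of
the stability and the domains of attraction of these solutions \cite{Nakanishi}.
Later work has constructed further particular solutions: shocks of
Eq.~(\ref{eqx}) \cite{TK}, and fronts and periodic waves of the second order
optimal velocity model with a steep $f$ \cite{IM}. For $N=2$ the system reduces
to a scalar equation with odd monotone feedback, for which a
Poincar\'e--Bendixson theorem \cite{MPS} and the symmetry of periodic solutions
\cite{KY,LN} are known. For $N>2$ we know of no result on the fate of an
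arbitrary solution when uniform flow is unstable.

Here we treat arbitrary solutions and make no ansatz. We show that the dynamics
selects the velocity $1/(2\tau)$ for general $f$ and all $\tau$, and that for
analytic $f$ every solution converges to one wave [statements (A) and (B)].
For $f=\tanh$ we then prove that the elliptic waves are the only nonuniform ones,
for delays up to almost eight times the critical value $1/2$ [statement (C)].
Finally we prove the stability results and the selection of a single cluster
[statements (D) and (E)].

The headways $h_n=x_{n+1}-x_n$ obey
\begin{equation}
\dot h_n(t+\tau)=f(h_{n+1}(t))-f(h_n(t)),\qquad \sum_{n=1}^N h_n=L .
\label{eqh}
\end{equation}
Initial data are taken from the space $\mathcal C$ of continuous
$h:[-\tau,0]\to\mathbb R^N$ with sum $L$, with the maximum norm. For continuous
$f$, successive integration gives a unique solution for all $t\ge0$. Stability
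always means Lyapunov stability in $\mathcal C$. We write
\[
v=\frac1{2\tau},\qquad \ell=\frac LN,\qquad s_N=\frac{\sin(\pi/N)}{\pi/N}.
\]
In the linear theory about the uniform flow $h_n=\ell$, the neutral oscillations
are $e^{i\alpha(n+vt)}$ with
\begin{equation}
f'(\ell)\,\frac{\sin(\alpha/2)}{\alpha/2}=v
\label{linear}
\end{equation}
\cite{Whitham}. The longest mode on the circuit becomes unstable at
$2\tau f'(\ell)s_N=1$.

By a \emph{wave} we mean a solution $h_n(t)=H(n+vt)$ of Eq.~(\ref{eqh}) with this
velocity $v$ and with $H(u+N)=H(u)$. Uniform flow counts as a wave. With $G=f(H)$
and $G_\pm(u)=G(u\pm\half)$, the profile satisfies
\begin{equation}
vH'=G_+-G_-,\qquad\text{and hence}\qquad v(H-\ell)=\K(G-\bar G).
\label{wave}
\end{equation}
The bar denotes the mean over $[0,N]$, and $\K\phi(u)=\int_{u-1/2}^{u+1/2}\phi$.
The operator $\K$ is symmetric. On $N$-periodic functions of mean zero its
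eigenvalues are $\sin(\pi m/N)/(\pi m/N)$, $m\ge1$, and the largest is $s_N$.

We begin with the selection of the velocity.

\medskip\noindent
(A) \emph{Let $f$ be continuous, bounded and nondecreasing, and let $\tau>0$.
Every solution on the circuit has bounded headways, and
$\dot x_n(t+2\tau)-\dot x_{n+1}(t)\to0$ as $t\to\infty$. If $f$ is strictly
increasing, then also $h_n(t+2\tau)-h_{n+1}(t)\to0$, and every limit of time
translates $h(t_i+\cdot)$, $t_i\to\infty$, is a wave.}
\medskip

Let $W$ be a primitive of $f$. It is convex, and its Legendre transform
$W^*(w)=\sup_a[aw-W(a)]$ is finite on the range of $f$. Young's inequality reads
\begin{equation}
D(a,w)\equiv W(a)+W^*(w)-aw\ge0,\qquad\text{with equality exactly when }w=f(a).
\label{young}
\end{equation}
We define a density and a flux by
\begin{align}
e_n(t)&=\half h_n(t-\tau)^2+\int_{t-\tau}^{t}
\bigl[W^*(\dot x_n(s))-W(h_n(s))-h_n(t-\tau)\,\dot x_n(s)\bigr]ds,
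\label{density}\\
P_n(t)&=\bigl[x_{n+1}(t-\tau)-x_n(t)\bigr]\dot x_{n+1}(t-\tau)-W(h_n(t)).
\end{align}
For $t\ge\tau$ they satisfy the balance law
\begin{equation}
\dot e_n=P_n-P_{n-1}-D\bigl(h_{n-1}(t),\,\dot x_n(t-\tau)\bigr).
\label{balance}
\end{equation}
To verify it, put $y=h_n(t-\tau)$, $w_n=\dot x_n(t-\tau)$ and
$\rho=x_n(t)-x_n(t-\tau)$. Since $\dot x_n(t)=f(y)$,
\[
\dot e_n=(y-\rho)(w_{n+1}-w_n)+yw_n-W^*(w_n)-W(h_n(t))+D(y,f(y)).
\]
The last term vanishes, and the others add up to $P_n+\rho w_n-W^*(w_n)$.
Eliminating $\rho w_n$ by means of
$P_{n-1}=[h_{n-1}(t)-\rho]w_n-W(h_{n-1}(t))$ gives Eq.~(\ref{balance}).
We used Eq.~(\ref{eqx}) only for $\dot x_n(t)$. The law therefore holds also for
$0<t<\tau$ if the initial history is $C^1$ with velocities in the range of $f$.

On the circuit the fluxes cancel. The sum $E=\sum_ne_n$, which we call the
energy, obeys
\begin{equation}
\dot E=-\sum_nD\bigl(h_{n-1}(t),\,f(h_n(t-2\tau))\bigr)\le0\qquad(t\ge\tau).
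\label{decay}
\end{equation}
Thus $E$ decreases unless each car repeats the velocity of its leader after a
time $2\tau$. The mechanism resembles the one that forces period two in symmetric
networks with parallel updating \cite{GO}.

From now on $C$ and $c$ denote positive constants. As $f$ is bounded,
$W(a)\le C(1+|a|)$ and $|\dot h_n|\le C$. Also $W^*\ge-W(0)$. Hence
$E(t)\ge\frac14\sum_nh_n(t-\tau)^2-C$. So the headways are bounded, uniformly for
bounded sets of initial data, and the right side of Eq.~(\ref{decay}) is
integrable in $t$. It is also uniformly continuous in $t$, since
$D(a,f(b))=\int_b^a[f(s)-f(b)]ds$ is continuous in $(a,b)$. It therefore tends
to zero. By Eq.~(\ref{young}) and compactness,
$f(h_{n-1}(t))-f(h_n(t-2\tau))\to0$. If $f$ is strictly increasing, the same
follows for the headways. The time translates are precompact, and each limit is
a solution with $h_n(t)=h_0(t+2n\tau)$, that is, a wave. This proves (A).

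For strictly increasing $f$ there are two immediate consequences. First, consider
on an infinite road any traveling solution $h_n=H(n+v't)$ with $v'\ne0$ and a
profile of any period. Averaging Eq.~(\ref{balance}) over a period in $t$ gives
$D\equiv0$, so $h_{n+1}(t)=h_n(t+2\tau)$. The solution can thus be rewritten with
the velocity $v$, and no periodic solution was lost by fixing this velocity in
Ref.~\cite{HNS}. Second, on the circuit \emph{all solutions tend to uniform flow
if}
\begin{equation}
2\tau s_N\,|f(h)-f(\ell)|<|h-\ell|\qquad\text{for all }h\ne\ell .
\label{sector}
\end{equation}
Indeed, Eq.~(\ref{wave}) gives
$v\int(H-\ell)(G-f(\ell))\le s_N\int(G-f(\ell))^2$, which contradicts
Eq.~(\ref{sector}) unless $H\equiv\ell$.

Statement (A) still allows a slow drift among different waves. Analyticity
excludes this.

\medskip\noindent
(B) \emph{Let $f$ be bounded and real analytic with $f'>0$, and let $\tau>0$.
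For every solution on the circuit there is a wave $H$ such that
$h_n(t)-H(n+vt)\to0$.}
\medskip

Replacing $f$ by $f(\ell+\cdot)$, we may take $L=0$. Let
$\Phi:\mathcal C\to\mathcal C$ be the map $(\Phi h)_n(s)=h_{n-1}(s+2\tau)$.
Its fixed points are the initial data of waves, and we have to show that
$h^p=\Phi^ph$ converges as $p\to\infty$.

The energy at time $t$ depends on the state $S=(y,V)$, where $y_n=h_n(t-\tau)$
and $V_n(s)=\dot x_n(t-\tau+s)$ for $0\le s\le\tau$:
\[
E(S)=\sum_n\Bigl\{\half y_n^2+\int_0^\tau[W^*(V_n)-W(\eta_n)-y_nV_n]\,ds\Bigr\},
\qquad \eta_n(s)=y_n+\int_0^s(V_{n+1}-V_n).
\]
Let $\mathcal S$ be the Banach space of pairs $(y,V)$ with $\sum y_n=0$ and $V$
continuous. Then $E$ is analytic on the open set where all $V_n(s)$ lie in
$f(\mathbb R)$. Its gradient $\nabla E\in\mathcal S$ for the $L^2$ product has
the components
\begin{equation}
\nabla_{V_n}E=f^{-1}(V_n(s))-y_n+\int_s^\tau[f(\eta_n)-f(\eta_{n-1})],\qquad
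\nabla_{y_n}E=y_n-\int_0^\tau[V_n+f(\eta_n)]+\text{const},
\label{grad}
\end{equation}
where the constant makes the sum over $n$ zero. The gradient is analytic. Its
derivative $E''$ is an invertible operator plus a compact one, so it is Fredholm
of index zero. The {\L}ojasiewicz--Simon inequality \cite{LSimon}, in the form of
Theorem~2 of Ref.~\cite{FM}, states that under these conditions each critical
point $S_*$ has a neighborhood in which
\begin{equation}
|E(S)-E(S_*)|^{1-\theta}\le C\|\nabla E(S)\|_{\mathcal S}
\qquad\text{for some }\theta\in(0,\half].
\label{LS}
\end{equation}

Now put $d_n(t)=h_{n-1}(t+2\tau)-h_n(t)$. At the state of a solution at time
$t\ge\tau$, Eqs.~(\ref{eqx}), (\ref{eqh}) and (\ref{grad}) give
\[
\nabla_{V_n}E=d_n(t-\tau)-d_n(t-2\tau+s),\qquad
\nabla_{y_{n-1}}E-\nabla_{y_n}E=d_n(t-\tau).
\]
Equation (\ref{eqh}) also gives $|\dot d(t)|\le C|d(t-\tau)|$ for $t\ge0$, and
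Eq.~(\ref{decay}) gives $-\dot E(t)\ge c|d(t-2\tau)|^2$. Hence for $t\ge3\tau$
\[
\max_{[t-2\tau,\,t-\tau]}|d|^2\le C\int_{t-4\tau}^{t-2\tau}|d|^2
\le C\,[E(t-2\tau)-E(t)].
\]
Let $\iota h=(h(0),f(h(\cdot-\tau)))$ be the state reached from $h\in\mathcal C$
at time $\tau$, and let $E_p=E(\iota h^p)$. Taking $t=(2p+1)\tau$ we obtain
\begin{equation}
\|\nabla E(\iota h^p)\|+\|h^{p+1}-h^p\|\le C\delta_p,\qquad
\delta_p=(E_{p-1}-E_p)^{1/2},\quad p\ge1 .
\label{key}
\end{equation}
The constant is uniform for bounded sets of initial data.

The remaining step is the usual one for descent sequences \cite{AB}. Let $h^*$ be
a fixed point of $\Phi$. By Eq.~(\ref{key}), $\iota h^*$ is a critical point, and
we measure energies from $E(\iota h^*)$. If $h^p$ is near $h^*$ and
$E_{p+1}\ge0$, then Eqs.~(\ref{LS}) and (\ref{key}) and the concavity of
$E^\theta$ give $\delta_{p+1}^2\le C\delta_p(E_p^\theta-E_{p+1}^\theta)$. Hence
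$2\delta_{p+1}\le\delta_p+C(E_p^\theta-E_{p+1}^\theta)$. If all $E_p\ge0$,
summation yields
\begin{equation}
\sum_{p=p_0}^{p_1}\|h^{p+1}-h^p\|\le C\,(\delta_{p_0}+E_{p_0}^\theta)
\label{length}
\end{equation}
as long as $h^{p_0},\dots,h^{p_1}$ lie in a fixed small ball about $h^*$.
Choose for $h^*$ a limit point of the orbit, which is a fixed point by (A).
Then $E_p\downarrow0$, and we can pick $p_0$ so that $\|h^{p_0}-h^*\|$ and the
right side of Eq.~(\ref{length}) are arbitrarily small. By induction the orbit
never leaves the ball. It has finite length and converges to $h^*$, which proves
(B).

We now take $f=\tanh$, with arbitrary $L$, and determine the waves. Let
\begin{equation}
\tau_*=\min_{0<\vartheta<\pi}\frac{\vartheta+2\pi}{2\sin\vartheta}=3.89\ldots
\label{taustar}
\end{equation}

\medskip\noindent
(C) \emph{Let $f=\tanh$ and $\tau<\tau_*$. For every nonuniform wave there are
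real constants $a,b,c_0$ such that $G=\tanh H$ satisfies
\begin{equation}
v^2G'^2=(aG+b)^2+4(1-G^2)(1-G^2+bG-c_0).
\label{quartic}
\end{equation}
The quartic has four distinct real zeros, so $G$ is an elliptic function of order
two. If $L=0$, then up to a translation
\begin{equation}
G(u)=\frac{k\alpha}{4\tau}\sn(\alpha u,k),\qquad
\frac{\sn(\alpha/2,k)}{\alpha/2}=\frac1{2\tau},\qquad \alpha N=4mK(k),
\label{snwave}
\end{equation}
where $K(k)$ is the quarter period and $m$ is a positive integer.}
\medskip

Equation (\ref{snwave}) is the solution of Ref.~\cite{HNS}. For general $L$, the
function $G$ has two simple poles per period cell. It is therefore a constant
plus a multiple of the logarithmic derivative of a ratio of theta functions,
which is the form assumed in Ref.~\cite{IIN}.

The proof uses the Lax pair of Ablowitz and Ladik \cite{AL} and the methods of
periodic spectral theory \cite{BSimon}. We shall show that a wave has at most one
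open spectral gap. For any real $H_1,\dots,H_{2N}$, with $G_j=\tanh H_j$ and
cyclic indices, put
\[
T(H)=\begin{pmatrix}z\cosh H&\sinh H\\ \sinh H&z^{-1}\cosh H\end{pmatrix},\qquad
\mathcal T=T(H_{2N})\cdots T(H_1),\qquad \lambda=\frac{z^2+z^{-2}}2 .
\]
In terms of the Pauli matrices, $z\to1/z$ turns $T$ into $\sigma_1T\sigma_1$, and
$z\to-z$ turns it into $-\sigma_3T\sigma_3$. So
$\Delta=\operatorname{tr}\mathcal T$ is a real polynomial in $\lambda$. Expanding
the product gives
\begin{equation}
\Delta=\Gamma\bigl[(2\lambda)^N+I(2\lambda)^{N-1}+\cdots\bigr],\qquad
\Gamma=\prod_j\cosh H_j,\qquad I=\sum_jG_jG_{j+1}.
\label{top}
\end{equation}
Since $T=e^{H\sigma_1}$ at $z=1$ and $T=i\sigma_3e^{H\sigma_2}$ at $z=i$,
\begin{equation}
\Delta(1)=2\cosh\sum_jH_j,\qquad \Delta(-1)=2(-1)^N\cosh\sum_j(-1)^jH_j .
\label{ends}
\end{equation}

On the directions $(1,r)^{\mathsf T}$, the matrix $T$ acts by
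$r\mapsto z^{-1}(G+r/z)/(1+Gr/z)$. For $|z|>1$ this sends $|r|\le1$ into
$|r|\le1/|z|$. So $\mathcal T$ has an attracting direction with $|r|\le1/|z|$,
and since $\det\mathcal T=1$ the corresponding eigenvalue has modulus greater
than one. Consequently the spectrum
$\Sigma=\{\lambda\in\mathbb C:\Delta(\lambda)\in[-2,2]\}$ lies in $[-1,1]$.
Each value in $(-2,2)$ is then taken at $N$ distinct real points, because a
multiple root would give nonreal roots for a nearby value. Hence $\Delta$ has
$N-1$ simple critical points in $(-1,1)$, with $|\Delta|\ge2$ at each.

Let $g$ of the critical points have $|\Delta|>2$. Then $\Sigma$ consists of $g+1$
intervals separated by $g$ open gaps. The other $N-1-g$ critical points are the
closed gaps. At a closed gap the modulus of the critical value, a smooth function
of the $H_j$, takes its least possible value $2$. Therefore
\begin{equation}
\partial\Delta/\partial H_j=0\quad\text{at every closed gap, for all }j.
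\label{closed}
\end{equation}

For a wave we set $H_j=H(u+(j-1)/2)$, $T(u)=T(H(u))$ and
\[
M(u)=\begin{pmatrix}\half(z^2-z^{-2})&zG+G_-/z\\
zG_-+G/z&-\half(z^2-z^{-2})\end{pmatrix}.
\]
Direct multiplication gives
$M(u+\half)T-TM(u)=(G_+-G_-)\,\partial T/\partial H$, and by Eq.~(\ref{wave})
this is $v\,dT/du$. Hence $v\,d\mathcal T/du=[M,\mathcal T]$, and $\Delta$ does
not depend on $u$. Let $U$ be the propagator of $v\Psi'=M\Psi$ from $u=0$ to
$u=\half$. Both $U$ and $T(0)$ conjugate $\mathcal T(0)$ into
$\mathcal T(\half)$. So $X=U^{-1}T(0)$, which has determinant one, commutes with
$\mathcal T(0)$.

For $\lambda\notin\Sigma$, let $\kappa$ be the eigenvalue of $X$ on the expanding
eigenvector of $\mathcal T(0)$. The substitutions $z\to1/z$ and $z\to-z$
conjugate $M$ by $\sigma_1$ and $\sigma_3$, so they send $\kappa$ to $\kappa$ and
$-\kappa$. Thus $\kappa^2$ is a holomorphic function of
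$\lambda\in\mathbb C\setminus\Sigma$, without zeros and real for real $\lambda$.
For $|z|>1$, following the expanding eigenvector $(1,r(u))^{\mathsf T}$ of
$\mathcal T(u)$ gives
\[
\kappa=\bigl[z\cosh H(0)+r(0)\sinh H(0)\bigr]
\exp\Bigl(-2\tau\int_0^{1/2}(M_{11}+M_{12}\,r)\,du\Bigr).
\]
Since $|r|\le1/|z|$, the function $\kappa^2e^{2\tau\lambda}/\lambda$ and its
reciprocal are bounded near infinity. Hence
\begin{equation}
\log\kappa=-\tau\lambda+\half\log\lambda+\text{real constant}+O(1/\lambda).
\label{asym}
\end{equation}
For $|z|=1$, both $X$ and $\mathcal T$ belong to $SU(1,1)$, which is conjugate to
$SL(2,\mathbb R)$. Where $|\Delta|<2$, $X$ commutes with an elliptic element and
has eigenvalues of modulus one. By continuity $|\kappa|\to1$ at every point of
$\Sigma$. In an open gap, $X$ commutes with a hyperbolic element and $\kappa$ is
real.

Take the branch (\ref{asym}) in the upper half plane, and define the phase
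$\gamma(\lambda)=\operatorname{Im}\log\kappa(\lambda+i0)$. It equals $\pi/2$ to
the left of $\Sigma$ and $0$ to the right of $\Sigma$. On the $i$th open gap it
has a constant value
\begin{equation}
\gamma_i\in\pi\mathbb Z .
\label{quant}
\end{equation}
We restrict these values in two ways.

First, let $R$ be the monic polynomial with simple zeros at the $2g+2$ end points
of $\Sigma$, and take $\sqrt R\sim\lambda^{g+1}$. Because $\log|\kappa|$ vanishes
on $\Sigma$, the reflection principle shows that $Y=\sqrt R\,(\log\kappa)'$ is
entire. (At an end point one reflects in the square root coordinate.) By
Eq.~(\ref{asym}), $Y$ is a real polynomial with leading term
$-\tau\lambda^{g+1}$. Rolle's theorem for $\log|\kappa|$ places a zero
$\lambda_i$ of $Y$ in each open gap. Only one more zero $\lambda_0$ remains, and
it is real. In the interior of $\Sigma$ we thus have
\[
\gamma'(\lambda)=\tau(\lambda-\lambda_0)\,|R(\lambda)|^{-1/2}
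\prod_{i=1}^g|\lambda-\lambda_i| .
\]
Along $\Sigma$, the continuous function $\gamma$ starts at $\pi/2$, decreases
strictly while $\lambda<\lambda_0$, increases strictly while $\lambda>\lambda_0$,
and ends at $0$. So every $\gamma_i$ is less than $\pi/2$, and at most one
$\gamma_i$ is zero.

Second, let $\Omega$ be the bounded harmonic function outside $\Sigma$ that
equals $1$ on the intervals to the right of the $i$th gap and $0$ on the others.
At infinity $\Omega=\Omega_0+\Omega_1\operatorname{Re}(1/\lambda)+O(|\lambda|^{-2})$.
Apply Green's formula to $\Omega$ and $\log|\kappa|$ between $\Sigma$ and a large
circle. The contribution of $\Sigma$ is the flux of $\log|\kappa|$ out of the
intervals on the right. This is the increment of $\arg\kappa$ around them, namely
$2\gamma_i$. By Eq.~(\ref{asym}), the contribution of the circle tends to
$\pi\Omega_0-2\pi\tau\Omega_1$. Now $\Omega$ is harmonic in the variable $z^{-2}$
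on the unit disk, and $1/\lambda=2z^{-2}+\cdots$. So $\Omega_0$ and $2\Omega_1$
are the first two Fourier cosine coefficients of $\Omega(\cos\vartheta)$. Using
$0\le\Omega\le1$, we find
\begin{equation}
\gamma_i=\int_0^\pi\Omega(\cos\vartheta)\,(\half-\tau\cos\vartheta)\,d\vartheta
\ \ge\ \min_{0\le\vartheta\le\pi}\Bigl(\frac\vartheta2-\tau\sin\vartheta\Bigr)>-\pi .
\end{equation}
The last inequality is the condition $\tau<\tau_*$. By Eq.~(\ref{quant}) all
$\gamma_i$ vanish, and therefore $g\le1$.

There are thus at least $N-2$ closed gaps. Let
$\Pi=\lambda^{N-1}+\Pi_1\lambda^{N-2}+\cdots$ have its zeros at $N-2$ of them and
at $-1$. For a wave, the $H_j$ with even $j$ and those with odd $j$ each sum to
$L$. By Eq.~(\ref{ends}), the polynomial $\partial\Delta/\partial H_j$ vanishes
at $-1$ and equals $2\sinh2L$ at $1$. Together with Eqs.~(\ref{top}) and
(\ref{closed}), this determines it:
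\[
\frac{\partial\Delta}{\partial H_j}
=2^N\Gamma\,\Pi(\lambda)\Bigl[G_j(\lambda-1)+\frac b2\Bigr],\qquad
b=\frac{4\sinh2L}{2^N\Gamma\,\Pi(1)} .
\]
Comparing the coefficient of $\lambda^{N-1}$ with Eq.~(\ref{top}) gives
\begin{equation}
(1-G^2)(G_++G_-)=aG+b,\qquad a=2\Pi_1-2-I,
\label{mcmillan}
\end{equation}
where $a$ and $b$ do not depend on $u$. This is McMillan's map \cite{McMillan},
with the invariant
\[
c_0=(1-G^2)(1-G_+^2)+aGG_++b(G+G_+).
\]
Equations (\ref{wave}) and (\ref{mcmillan}) give $\partial c_0/\partial G=vG_+'$
and $\partial c_0/\partial G_+=-vG'$, so $c_0$ is constant in $u$. The second
relation reads $vG'=2G_+(1-G^2)-(aG+b)$. Squaring it and eliminating $G_+$ with
$c_0$ gives Eq.~(\ref{quartic}).

The $H_j(u)$ solve a closed analytic system of ordinary differential equations,
so $G$ is analytic. We may therefore differentiate Eq.~(\ref{quartic}) and cancel
$G'$, which gives an equation of Newton's type. It follows that $G$ oscillates
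between two consecutive simple zeros of the quartic. It is even about each
extremum and strictly monotone between extrema. The quartic is positive between
these zeros and at $\pm\infty$, so it has one more real zero on each side.
If $L=0$, then $b=0$ and the quartic is even, so $G=\beta\sn(\alpha u,k)$ after a
translation. The leading coefficient gives $\beta=vk\alpha/2$, and
Eq.~(\ref{wave}) at $u=0$ gives $v\alpha=2\sn(\alpha/2,k)$. This proves (C).

We turn to stability, at first for general $f$. Call a wave a \emph{saddle} if
\begin{equation}
Q(\phi)=\int_0^N\Bigl[\frac{\phi^2}{f'(H)}-\frac1v\,\phi\,\K\phi\Bigr]du<0
\label{Q}
\end{equation}
for some continuous $N$-periodic $\phi$ of mean zero. For example, uniform flow
is a saddle exactly when $2\tau f'(\ell)s_N>1$.

\medskip\noindent
(D) \emph{Under the hypotheses of {\rm(B)}, waves of least energy exist and are
stable. Every saddle is unstable, and the initial data whose solutions converge
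to saddles form a meagre subset of $\mathcal C$. In particular, a stable
nonuniform wave exists whenever $2\tau f'(\ell)s_N>1$.}
\medskip

Again we may take $L=0$. By Eq.~(\ref{wave}) the waves form a compact set, so one
of them, $h^*$, has least energy. By (B), no solution ever has a lower energy.
Equation (\ref{length}) with $p_0=1$ then applies to all initial data near $h^*$,
and its right side tends to zero as the data approach $h^*$. So $h^*$ is stable.

Next we construct histories of lower energy near a saddle. Let $F$ be continuous
and $N$-periodic with values in $f(\mathbb R)$, and let $vZ'=F-\bar F$. Take
\[
x_n(t)=\bar Ft+Z(n+vt-\half),\qquad -\tau\le t\le0 .
\]
The velocities are $F(n+vt-\half)$. The headways are $\tilde H(n+vt)$, where
$\tilde H=Z_+-Z_-=\K(F-\bar F)/v$. Put $u_n=n-\half$. The two terms of
Eq.~(\ref{density}) that do not contain $W$ or $W^*$ sum to
$-\sum_nx_n(0)h_n(-\tau)=-\sum_nZ(u_n)\tilde H(u_n)$. In the term with $W$ we use
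$-W(\tilde H)\le W^*(F)-F\tilde H$ on $[u_n,u_n+\half]$. The part $\bar F$ of $F$
drops out of the last product on summing over $n$, and integration by parts gives
\[
\int_{u_n}^{u_n+1/2}Z'\tilde H\,du+Z(u_n)\tilde H(u_n)=\int_{n-1}^{n}Z'Z_+\,du .
\]
Since $\int_0^NZ'Z_+=\half\int_0^NZ'\tilde H$, we arrive at
\begin{equation}
vE(0)\le J[F]\equiv\int_0^N\Bigl[W^*(F)-\frac1{2v}(F-\bar F)\,\K(F-\bar F)\Bigr]du .
\end{equation}
For $F=G$ the history is that of the wave, and equality holds. By
Eq.~(\ref{wave}), $J[G+\epsilon\phi]=J[G]+\half\epsilon^2Q(\phi)+O(\epsilon^3)$.

Let $h^*$ be a saddle, and measure energies from its value. The choice
$F=G+\epsilon\phi$ gives initial headways $h^*+\epsilon\zeta$ with
$E_0\le E(0)\le-c\epsilon^2$. Let $A=\Phi'(h^*)$ and $\xi_p=\iota'(h^*)A^p\zeta$.
Because $\iota h^*$ is a critical point, $E_p=\epsilon^2q_p+O(\epsilon^3)$ for
each fixed $p$, where $q_p=\half\langle\xi_p,E''\xi_p\rangle$ and $q_0<0$.
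As $E''$ is symmetric and Fredholm, $|q_p|\le C\|E''\xi_p\|^2$. The leading order
of Eq.~(\ref{key}) gives $\|E''\xi_p\|^2\le C(q_{p-1}-q_p)$, with $C$ independent
of $p$. So $-q_p$ grows exponentially, and the compact operator $A$ has an
eigenvalue outside the unit circle.

We finish with a standard cone argument \cite{Henry}. Split each vector as
$\zeta^{u}+\zeta^{s}$ according to the spectrum of $A$ outside and within the
closed unit disk. Choose equivalent norms in which $A$ expands $\zeta^u$ by a
factor that exceeds both $1$ and its norm on $\zeta^s$. In a small closed ball
$\mathcal U$ about $h^*$, the map $\Phi-A$ has a small Lipschitz constant. If the
difference of two orbits in $\mathcal U$ satisfies $\|\zeta^u\|>\|\zeta^s\|$,
this inequality persists and the difference grows exponentially. Let
$\mathcal U_\infty$ be the closed set of points whose orbits stay in $\mathcal U$
forever. The difference of any two of its points must then lie in the closed cone
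$\|\zeta^u\|\le\|\zeta^s\|$. If $\Phi^{-p}\mathcal U_\infty$ had an interior
point, the derivative of $\Phi^p$ there would have its range in this cone.

That range is, however, dense. Over one interval of length $\tau$, the linearized
flow is
\[
\zeta\mapsto\zeta_n(0)+\int_{-\tau}^s[f'(h_{n+1})\zeta_{n+1}-f'(h_n)\zeta_n]\,ds'.
\]
Since $f'>0$, the bracket is at each time a bijection of the vectors with sum
zero. We can therefore match the derivative of any $C^1$ target. We can then
adjust $\zeta(0)$ by changing $\zeta$ on an arbitrarily short interval. So this
map, and any composition of such maps, has dense range. Hence each
$\Phi^{-p}\mathcal U_\infty$ is nowhere dense, and the case $p=0$ shows that
$h^*$ is unstable. The interiors of countably many balls $\mathcal U$ cover all
saddles, and an orbit that converges to a saddle starts in one of the sets
$\Phi^{-p}\mathcal U_\infty$. This proves (D).

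For $f=\tanh$, statements (C) and (D) together select a single cluster. The
number of clusters of an elliptic wave is the number $m$ of minima of $H$ on the
circuit, so that its least period is $N/m$.

\medskip\noindent
(E) \emph{Let $f=\tanh$ and $\tau<\tau_*$. Every wave with $m\ge2$ is unstable.
Outside a meagre set of initial data, each solution converges to uniform flow or
to an elliptic wave with one cluster, and to the latter if
$2\tau f'(\ell)s_N>1$. For $L=0$ there are two cases. If $2\tau s_N\le1$, all
solutions tend to uniform flow. If $2\tau s_N>1$, there is exactly one wave with
$m=1$ up to translation, given by Eq.~{\rm(\ref{snwave})}. It is stable, and its
translates attract an open dense subset of $\mathcal C$.}
\medskip

On odd functions $\K$ has a nonnegative kernel. For odd $\phi$ and $0<u<N/2$,
\[
\K\phi(u)=\int_0^{N/2}\chi(u,\tilde u)\,\phi(\tilde u)\,d\tilde u,
\]
where $\chi$ is the indicator function of
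$|u-\tilde u|<\half<u+\tilde u<N-\half$. Let $m\ge2$, and place an extremum of
$H$ at $u=0$. Then $\psi=G'$ is odd, and $Q(\psi)=0$ because
$v\psi/f'(H)=\K\psi$. Let $\phi$ be the odd function equal to $|\psi|$ on
$[0,N/2]$. Then
\[
Q(\phi)=-\frac2v\int_0^{N/2}\!\!\int_0^{N/2}\chi(u,\tilde u)
\bigl[\,|\psi(u)\psi(\tilde u)|-\psi(u)\psi(\tilde u)\bigr]\,du\,d\tilde u .
\]
The function $\psi$ changes sign at $u_0=\lfloor m/2\rfloor N/(2m)$. Since
$N/3\le2u_0\le N/2$, we have $\chi=1$ near $(u_0,u_0)$. So $Q(\phi)<0$, the wave
is a saddle, and the assertions for general $L$ follow from (B), (C) and (D).

Let $L=0$. If $2\tau s_N\le1$, then Eq.~(\ref{sector}) holds. Otherwise uniform
flow is a saddle. The stable wave of least energy must then have $m=1$. For its
uniqueness we adapt the argument of Brezis and Oswald \cite{BO}. Let
$G_1=\tanh H_1$ and $G_2=\tanh H_2$ be two waves (\ref{snwave}) with $m=1$. They
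are odd and positive on $(0,N/2)$, with simple zeros at the ends. On that
interval, the symmetry of $\chi$ and the inequality of arithmetic and geometric
means give $\int(G_2^2/G_1)\,\K G_1\ge\int G_2\,\K G_2$. We add the inequality
with the indices exchanged and use $vH_i=\K G_i$, which gives
\[
\int_0^{N/2}\Bigl(\frac{H_1}{G_1}-\frac{H_2}{G_2}\Bigr)(G_1^2-G_2^2)\,du\le0 .
\]
As $\operatorname{artanh}(G)/G$ is strictly increasing on $(0,1)$, this forces
$G_1=G_2$. Finally, the coefficient of $e^{2\pi iu/N}$ in $G$ is nonzero for
$m=1$ and zero for all other waves. So all waves near the one-cluster wave are
its translates. By stability and (B), the set attracted by the translates is
open. It is dense by Baire's theorem, and (E) is proved.

We add some remarks on the scope of these results. Statements (A), (B) and (D)
hold for every delay, but we have not classified the waves for $\tau\ge\tau_*$.
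The value $\tau_*$ is the delay at which Eq.~(\ref{linear}) with $f'(\ell)=1$
acquires a second positive root $\alpha$. For $L\ne0$, several one-cluster waves
can coexist with uniform flow \cite{IINOY}. Among these one-cluster waves we have
proved stability only for those that minimize the energy. The selection of the
velocity does not extend to fronts between different headways on an open road
\cite{TK}, for which the boundary terms of Eq.~(\ref{balance}) need not cancel.

A connection between Eq.~(\ref{eqx}) and soliton systems was suggested in
Refs.~\cite{HNS,IIN}. Statement (B) makes it precise on the circuit. For
$f=\tanh$ and any delay, every solution converges to a wave, and for a wave the
variables $G_j(t)=G(j/2+vt)$ obey the integrable discrete modified Korteweg--de
Vries equation $\dot G_j=(1-G_j^2)(G_{j+1}-G_{j-1})$.

\end{document}
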